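# Unknotting number 1 and Conway spheres: a short proof of a theorem of Gordon and Luecke

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Luecke proved that an unknotting arc for a knot $K$ can be moved off the Bonahon–Siebenmann splitting of $(S^3,K)$, except when $K$ is an EM–knot or the splitting cuts off an EM–tangle. We give a shorter proof from the same Dehn surgery results. The main step is that a finite group of orientation-preserving diffeomorphisms of the double branched cover of an EM–knot or EM–tangle has order at most 2. This identifies the exceptional knot or tangle and its unknotting arc at the same time.

## 1 Introduction

By an observation of Montesinos [Mon], a crossing move that unknots a knot $K$ exhibits the double branched cover $M$ of $K$ as half-integral surgery on a knot in $S^3$. Restrictions on such surgeries therefore restrict $K$. Kanenobu and Murakami [KM] classified the 2–bridge knots with unknotting number 1 in this way. Gordon and Luecke [GL3] treated the case where $M$ is toroidal, using their theorem [GL2] that all non-integral toroidal surgeries on hyperbolic knots come from a construction of Eudave-Muñoz [E1].

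Their result extends work of Scharlemann and Thompson [ST] on companion tori. It concerns the characteristic splitting $\mathbf T(K)$ of the orbifold $O(K)$ and the union $\mathrm{Seif}(K)$ of its fibered pieces. Definitions are in Sections 2 and 3.

**Theorem 6.1** (Gordon–Luecke [GL3, Theorem 6.2]). *If $K$ has unknotting number 1, then one of the following is true.*

1. *(a) Every unknotting arc for $K$ is isotopic in $(S^3,K)$ to an arc missing $\mathbf T(K)$.*

   *(b) When $\mathbf T(K)\neq\emptyset$, every unknotting arc contained in $\mathrm{Seif}(K)$ is isotopic to an $(r,s)$–cable, $s\ge1$, of an exceptional fiber of $\mathrm{Seif}(K)$.*

2. *(a) $K$ is one of the EM–knots $K(\ell,m,n,p)$.*

   *(b) Up to isotopy, the only connected incompressible 2–sided toric 2–suborbifold of $O(K)$ is a Conway sphere $S$. The standard unknotting arc crosses $S$ once, and every unknotting arc meets $S$.*

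3. *A component of $\mathbf T(K)$ splits $K$ into essential tangles $\mathcal P$ and $\mathcal P_0$, with $\mathcal P_0$ an EM–tangle $\mathcal A_\varepsilon(\ell,m)$. Every unknotting arc for $K$ is isotopic into $\mathcal P_0$, and the standard arc of $\mathcal A_\varepsilon(\ell,m)$ unknots $K$.*

The surgery theorems identify manifolds, so the main task is to identify their quotients. In [GL3] this is done by proving that EM–knots and EM–tangles are determined by their double branched covers. That proof classifies involutions on three kinds of Seifert manifold, glues them to recover the quotient up to mutation, and then checks that mutation has no effect. The unknotting arc is lost in the process, so a comparison of markings is needed to show that the standard move unknots $K$.

We work with the exterior of the lifted arc instead. Its relevant piece is hyperbolic, so the given involution and the standard one can be placed in a single finite group of isometries. This group acts on the toroidal filling, and a short argument shows that it has order 2. The two involutions are therefore conjugate (Theorem 3.2), and none of the steps just listed is needed. This uniqueness of the quotient tangle is left open in [GL3, Sections 4 and 6]. It also gives more: every unknotting move that cannot be taken off $\mathbf T(K)$ is homeomorphic to a standard one (Proposition 5.1).

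The surgery results we quote are those used in [GL3]. The one additional tool is the orbifold theorem, for an involution of a cusped hyperbolic manifold. No result of [GL3] is assumed, but several of its ideas are used:

- Section 5 follows the plan of its Theorem 5.2.
- Lemma 3.4 is a version of its Lemmas 9.5 and 9.6.
- Lemma 4.2 is the calculation of its Lemmas 4.4 and 4.5, which goes back to [E2].
- The last step of Lemma 3.3 appears, for a free involution, in the proof of its Theorem 3.4.

Comparing strong inversions inside the isometry group is a standard device; see Sakuma [Sa]. Koda, Ozawa and Wang [KOW] have determined the symmetries of some related handlebody-knots.

## 2 Preliminaries

Group actions are smooth. Homeomorphisms of knots and tangles may reverse orientation. The distance between slopes is $\Delta(p/q,r/s)=|ps-qr|$.

Let $\mathcal M(\alpha,\beta)$ be the horizontal sum of the rational tangles of slopes $\alpha,\beta\in\mathbb Q\cup\{1/0\}$. An entry $*$ stands for an unfilled puncture. The double branched cover $D^2(\alpha,\beta)$ is a Dehn filling of (pair of pants)$\,\times S^1$, whose fiber has slope $1/0$ on all three boundary tori. We use the following standard facts.

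- An entry with denominator $q\ge2$ gives an exceptional fiber of order $q$.
- $D^2(\alpha,\beta)$ is a solid torus exactly when an entry is an integer, and its meridian is then $\alpha+\beta$. Otherwise it has incompressible boundary, or else a lens space or $S^1\times S^2$ summand.
- For $\alpha,\beta\in\mathbb Q$, the rationally null-homologous boundary slope is $\alpha+\beta$.

Let $\mathcal S(\alpha,\beta;\alpha',\beta')$ be the union of $\mathcal M(\alpha,\beta)$ and $\mathcal M(\alpha',\beta')$, the second given a quarter turn, so that slope $x$ on one boundary is slope $1/x$ on the other. The fiber of each half of the double branched cover has slope $0/1$ on the other half. For entries in $\mathbb Q$, the first homology of the cover has order

$$Q\,\bigl|1-(\alpha+\beta)(\alpha'+\beta')\bigr|, \tag{2.1}$$

where $Q$ is the product of the four denominators and $0$ means infinite.

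Let $K$ have unknotting number 1. Then $K$ is prime [S1], so its double branched cover $M$ is irreducible. Let $h$ be the covering involution. An *unknotting arc* is an arc $a$, with $a\cap K=\partial a$, that guides a crossing move from $K$ to the unknot. Its preimage is a knot $\tilde a\subset M$ with an invariant neighborhood $V_a$. The exterior $X_a$ of $\tilde a$ is also the exterior of a knot in $S^3$, whose meridian is at distance 2 from that of $V_a$ [Mon].

The orbifold $O(K)$ is $S^3$ with cone angle $\pi$ along $K$. Its connected 2–sided toric 2–suborbifolds are the tori missing $K$ and the Conway spheres, that is, spheres meeting $K$ in four points. The characteristic splitting $\mathbf T(K)$ is a family of incompressible ones, unique up to isotopy of $(S^3,K)$ [BS].

Write $\mathbf T(M)$ for the JSJ family of $M$. If an $h$–invariant representative of $\mathbf T(M)$ has no torus whose sides are exchanged by $h$, then its quotient represents $\mathbf T(K)$, and the Seifert pieces project to $\mathrm{Seif}(K)$ [BS, BZ]. We call $a$ an *$(r,s)$–cable of an exceptional fiber of $\mathrm{Seif}(K)$* if $\tilde a$ is such a cable of an exceptional fiber of a Seifert piece of $M$. The case $s=1$ is the fiber itself.

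Suppose that a family of incompressible tori cuts $M$ into hyperbolic and Seifert pieces, none of them $T^2\times I$. The family is $\mathbf T(M)$ if the fibers of adjacent Seifert pieces never agree. These fibers are well defined, because the $\mathbb Z/2$–homology sphere $M$ contains no Klein bottle.

We quote two groups of known results. In the first, $W(\gamma)$ denotes Dehn filling.

**Theorem 2.1.** *Let $W$ be a hyperbolic 3–manifold bounded by tori, and let $\mu,\gamma$ be slopes on one of them with $\Delta(\mu,\gamma)\ge2$.*

1. *If $W(\mu)$ is a solid torus, then $W(\gamma)$ is irreducible* [S2], *has incompressible boundary* [CGLS, Theorem 2.4.4], *and is not Seifert fibered* [MM].
2. *If $|\partial W|\ge3$ and $W(\mu)$ is reducible, then $W(\gamma)$ is hyperbolic* [GL1], [W, Theorems 4.1 and 4.6].

**Theorem 2.2.**

1. *An orientation-preserving involution of a cusped hyperbolic 3–manifold that has fixed points is conjugate to an isometry, by a diffeomorphism isotopic to the identity.*
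2. *Let a finite group act on an orientable Haken 3–manifold, not a Sol manifold, whose boundary is empty or consists of incompressible tori. Then the JSJ family can be chosen invariant. If the manifold has boundary and has a Seifert fibration that is unique up to isotopy, then the fibration can be chosen invariant.*

Part (1) is the orbifold theorem [BP], together with Mostow–Prasad rigidity and Waldhausen's theorem on homotopic diffeomorphisms. Part (2) is due to Meeks and Scott [MS].

## 3 EM–knots, EM–tangles and their symmetries

Eudave-Muñoz's examples are fillings of one tangle $\mathcal C(A,B,C,D)$ with four punctures. It is the tangle $\mathcal B(A,B,C)$ of [E2, Section 5], closed up by the rational tangle $D$. A rotation exchanges $A$ and $B$ and preserves all slopes. We need only the following two descriptions, which are isotopies of the defining diagram (see [E2, Section 5]):

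$$\mathcal C\bigl(A,B,C,\tfrac12\bigr)=\mathcal S\bigl(-\tfrac1A,-\tfrac1B;\,C,-\tfrac12\bigr), \tag{3.1}$$

$$\mathcal C\bigl(A,B,C,\tfrac10\bigr)=\mathcal S\bigl(A,B;\,C',-\tfrac12\bigr),\qquad C'=\tfrac{C-1}{2C-1}. \tag{3.2}$$

They also hold with a puncture left unfilled, the slopes there being related by the same formulas. The *standard move* replaces $D=\frac12$ by $D=\frac10$. It is guided by the *standard arc*, which crosses once the Conway sphere $S$ separating the two halves of (3.1) [E1].

The *EM–knot* $K(\ell,m,n,p)$ is $\mathcal C(A,B,C,\frac12)$ with

$$A=\ell,\quad B=-\ell+t,\quad C=\frac12-\frac1{4u},\qquad\text{where}\quad \frac1t=m-\frac p{2p-1},\quad u=m+\frac1{4n-2}.$$

The integer parameters satisfy $np=0$, $|\ell|>1$, $m\ne0$, and

$$(m,n)\ne(1,0),(-1,1),\qquad (\ell,m,p)\neq(2,1,0),(-2,-1,0),(2,2,1).$$

The standard move unknots these knots, and the family is closed under mirror image [E1]. (As a check on conventions, (2.1) applied to (3.2) gives $|1-4np|$.)

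The *EM–tangles* are

$$\mathcal A_1(\ell,m)=\mathcal C\bigl(\ell,-\ell+\tfrac1m,*,\tfrac12\bigr),\qquad |\ell|>1,\quad m\neq0,\quad (\ell,m)\ne\pm(2,1),$$

$$\mathcal A_2(\ell,m)=\mathcal C\bigl(\ell,*,\tfrac{m-1}{2m-1},\tfrac12\bigr),\qquad |\ell|>1,\quad m\ne0,1.$$

Each is an EM–knot with one rational tangle deleted.

**Lemma 3.1.** *Write an EM–knot as $\mathcal S(\alpha,\beta;\alpha',\beta')$ using (3.1). In each of the pairs $(\alpha,\beta)$ and $(\alpha',\beta')$, the entries lie in $(-1,1)$, have opposite signs, and have different denominators. Moreover $\alpha+\beta\ne\alpha'+\beta'$.*

*Proof.* By the restrictions on the parameters, $t$ and $u$ have the sign of $m$, and $|t|\le1$, $|u|>\frac12$, $|B|>1$. Hence $AB<0$ and $0<C<1$. This gives the sizes and signs of the entries.

The number $C=\frac{2mn-m-n+1}{4mn-2m+1}$ has odd denominator. If $t=r/s$ in lowest terms, then $\beta$ has denominator $|\ell s-r|$. This equals $|\ell\pm1|$ if $|s|=1$, and is otherwise at least $(|\ell|-1)|s|+1>|\ell|$.

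Finally, $\alpha+\beta=-t/(AB)$ and $\alpha'+\beta'=-1/(4u)$ have opposite signs. ∎

Let $N$ be the double branched cover of an EM–knot or EM–tangle. The preimage $T$ of $S$ splits it as $N_1\cup_TN_2$. Here $N_2$ fibers over the disk with two exceptional fibers of different orders. For a knot, the same is true of $N_1$. For a tangle, $N_1$ fibers over the annulus with one exceptional fiber. Both pieces are atoroidal and uniquely fibered, and their fibers are at distance 1 on $T$. So $T=\mathbf T(N)$, and $T$ is the only essential torus in $N$.

The main result of this section is the following.

**Theorem 3.2.** *Let $\mathcal C(A,B,C,\frac12)$ be an EM–knot or EM–tangle, and suppose that the double branched cover $W$ of $\mathcal C(A,B,C,*)$ is hyperbolic. Let $h$ be an orientation-preserving involution of $W$ that has fixed points and preserves both the torus over $D$ and the slope $\frac12$ on it. Then $h$ is conjugate to the covering involution by a diffeomorphism isotopic to the identity.*

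It rests on one lemma.

**Lemma 3.3.** *No orientation-preserving diffeomorphism of $N$ exchanges $N_1$ and $N_2$. A finite group $G$ of orientation-preserving diffeomorphisms of $N$ has order at most 2.*

*Proof.* The first statement is clear for a tangle. For a knot, an exchange would interchange the two fiber slopes on $T$. It would thus carry the slopes $1/0$ and $0/1$ of $\partial N_1$ to the slopes $1/0$ and $0/1$ of $\partial N_2$. Since it preserves orientation, it would carry every slope $x$ to $x$. Comparing the rationally null-homologous slopes gives $\alpha+\beta=\alpha'+\beta'$, contrary to Lemma 3.1.

By Theorem 2.2(2), we may now assume that $G$ preserves $T$, each $N_i$, and a Seifert fibration of each $N_i$. It preserves the orientation of $T$ and both fiber slopes, so it acts on $H_1(T)$ by $\pm1$. It suffices to show that an element $g$ acting by $+1$ is trivial.

Such an element preserves the orientation of the fibers of $N_i$, and hence of the base. Collapse each boundary circle of the base to a point. Then $g$ induces a periodic orientation-preserving map of $S^2$ with three fixed points, namely the cone points and the collapsed circles. This map is the identity. So $g$ carries every fiber of $N_1$ and of $N_2$ to itself.

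Let $d$ be the order of $g$. A periodic orientation-preserving map that fixes a surface pointwise is trivial, so $g|_T$ also has order $d$. Since $g|_T$ is trivial on homology, it is conjugate to a translation. Hence $T\to T/\langle g\rangle$ is a $d$–fold covering of tori. A fiber of $N_1$ and a fiber of $N_2$ in $T$ are both full preimages of curves, so $d$ divides their algebraic intersection number. That number is $\pm1$, so $d=1$. ∎

*Proof of Theorem 3.2.* By Theorem 2.2(1), each of the two involutions is conjugate to an isometry by a diffeomorphism isotopic to the identity. The two isometries generate a finite group. On the torus over $D$, this group acts by Euclidean isometries preserving the slope $\frac12$, so its action extends to $W(\frac12)=N$. By Lemma 3.3 the two isometries are equal. ∎

The next lemma will confine the unknotting arcs.

**Lemma 3.4.** *Let $\alpha,\beta\in\mathbb Q\cap(-1,1)$ have opposite signs.*

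1. *If filling $D^2(\alpha,\beta)$ along $x$ gives $S^3$, then $\Delta(x,0/1)\le1$.*
2. *If $\alpha'\in\mathbb Q-\mathbb Z$, then the double branched cover of $\mathcal S(\alpha,\beta;\alpha',*)$ does not embed in $S^3$.*

*Proof.* (1) The slope $x$ is an integer, since otherwise the filling is reducible or has three exceptional fibers. If $q_1,q_2$ are the denominators of $\alpha,\beta$, then the first homology has order $q_1q_2|x-\alpha-\beta|=1$. As $|\alpha+\beta|<1$, we get $|x|<2$.

(2) Given an embedding, the complement of $D^2(\alpha,\beta)$ is a solid torus $U$ containing the cable space $D^2(\alpha',*)$. By (1), a fiber $f\subset\partial U$ of the cable space has winding number at most 1 in $U$. But $f$ is homologous to $q\ge2$ times the exceptional fiber. So its winding number is 0, and filling $U$ along $f$ gives $S^1\times S^2$. This is impossible, because filling the cable space along its fiber produces a lens space summand of order $q$. ∎

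## 4 Toroidal surgery in $S^3$ and in a solid torus

We quote the classification of non-integral toroidal surgeries.

**Theorem 4.1** [GL2, Theorem 1.1, and Corollary A.2 with its proof]. *Let $W$ be hyperbolic, with $W(\mu)$ either $S^3$ or a solid torus. Suppose that $\Delta(\mu,\gamma)\ge2$ and that $W(\gamma)$ contains an essential torus. Then $W$ is homeomorphic to the double branched cover of some $\mathcal C(A,B,C,*)$, with $\mu$ and $\gamma$ corresponding to $D=\frac10$ and $D=\frac12$.*

*If $W(\mu)=S^3$, then $A,B,C$ are the entries of an EM–knot. If $W(\mu)$ is a solid torus, then one of $A,B,C$ is a puncture and the other two are rational tangles.*

In the second case the entries can be found from (3.1) and (3.2).

**Lemma 4.2.** *Suppose that $W(\mu)$ is a solid torus in Theorem 4.1. Then, up to exchanging $A$ and $B$, the entries are those of an EM–tangle. The meridian $\mu_0$ of $W(\mu)$ and the fiber $\varphi$ of $N_1$ on $\partial W(\gamma)$ satisfy $\Delta(\mu_0,\varphi)\ge2$.*

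*Proof.* The numerical entries on the right of (3.1) lie in $\mathbb Q-\mathbb Z$. Otherwise $W(\gamma)$ would be reducible, have compressible boundary, or be an atoroidal manifold $D^2(\alpha,\beta)$, contrary to Theorem 2.1(1) or to the hypothesis. By symmetry we may take the puncture to be $C$ or $B$.

By (3.2), $W(\mu)$ is the union of $D^2(A,B)$ and $D^2(C',-\frac12)$. The half with the puncture has incompressible boundary, because $A\ne1/0$. A solid torus has no incompressible torus and no nontrivial closed summand, so the other half is a solid torus.

*Suppose $C=*$.* Then $A$ or $B$ is an integer, say $A=\ell$. Filling the cable space $D^2(*,-\frac12)$ with $D^2(A,B)$ gives a solid torus, so the meridian $A+B$ is at distance 1 from the fiber $0/1$. Thus $A+B=1/m$ with $m\in\mathbb Z$. The first paragraph gives $|\ell|>1$ and $|\ell m-1|>1$. These are the conditions for $\mathcal A_1(\ell,m)$.

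*Suppose $B=*$.* Then $C'$ is an integer $m$, so $C=\frac{m-1}{2m-1}$. Since $C\notin\mathbb Z$, we have $m\ne0,1$. The meridian $m-\frac12$ is at distance $|2m-1|\ge3$ from the fiber of $D^2(A,*)$, so the filling adds an exceptional fiber. A fibered solid torus has at most one. Hence $A$ is an integer $\ell$, and $|\ell|>1$ by the first paragraph. This is $\mathcal A_2(\ell,m)$.

The slope $\mu_0$ is the one whose filling of $W(\mu)$ has infinite homology. By (2.1) it solves $(A+B)(C'-\frac12)=1$. In the two cases it is, respectively,

$$C=\frac{2m-1}{4m}\qquad\text{and}\qquad B=-\ell+\frac2{2m-1}.$$

By (3.1), $\varphi$ is respectively $C=1/0$ and $B=0/1$. The distances are $4|m|$ and $|\ell(2m-1)-2|$, and both are at least 4. ∎

## 5 Unknotting arcs and the JSJ–decomposition

Each Seifert piece of a knot exterior is a torus knot space, a cable space or a composing space [JS, Lemma VI.3.4]. The boundary torus of the piece that faces the knot bounds a solid torus in $S^3$ containing the knot. The fiber is at distance 1 from the meridian of this solid torus in the first two cases, and is that meridian in the third.

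**Proposition 5.1.** *Let $a$ be an unknotting arc for $K$, and suppose $\mathbf T(K)\ne\emptyset$. After an isotopy of $a$, one of the following holds.*

- *(i) $a$ misses $\mathbf T(K)$.*
- *(ii) A homeomorphism takes $K$ to an EM–knot, and the move along $a$ to the standard move.*
- *(iii) A component of $\mathbf T(K)$ bounds a tangle $\mathcal P_0\supset a$. A homeomorphism takes $\mathcal P_0$ to an EM–tangle, and the move along $a$ to the standard move. The halves $N_1,N_2$ of its cover are JSJ pieces of $M$. The rest of $M$ is the exterior of a knot in $S^3$ whose meridian is at distance at least 2 from the fiber of $N_1$.*

*Moreover, if $a$ lies in $\mathrm{Seif}(K)$, then $a$ is isotopic to an $(r,s)$–cable, $s\ge1$, of an exceptional fiber whose exterior in $M$ embeds in $S^3$.*

*Proof.* Since $\mathbf T(M)\neq\emptyset$, $X_a$ is not a solid torus. Choose $\mathbf T(X_a)$ to be $h$–invariant.

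We first enlarge $V_a$ in one situation. Suppose that the piece next to $V_a$ is a cable space whose union with $V_a$ is a solid torus, and let $V$ be this union. Then $\tilde a$ is a cable of the core of $V$. In $S^3$, $X_a$ is the exterior of a $(v,w)$–cable knot with $w\ge2$, and the surgery slope is $(2vw\pm1)/2$. The meridian of $V$ has slope $(2vw\pm1)/(2w^2)$ on the companion [G]. This slope is at distance $2w^2\ge8$ from $1/0$, and at distance $|2w(v-jw)\pm1|\ge3$ from every integer $j$. In all other situations put $V=V_a$.

Now $X=\overline{M-V}$ is the exterior of a nontrivial knot in $S^3$. Let $\mu$ be its meridian, $\gamma$ the meridian of $V$, and $W$ the JSJ piece of $X$ containing $\partial X$. Then $\Delta(\mu,\gamma)\ge2$, with equality only if $V=V_a$. Both $V$ and $W$ are $h$–invariant. No torus of $\mathbf T(X)$ has its sides exchanged, since one side contains $V$. So (i) holds whenever $\mathbf T(M)=\mathbf T(X)$.

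If $W\ne X$, then $W(\mu)\subset S^3$ has compressible boundary. It is therefore a solid torus when $|\partial W|=2$ and reducible when $|\partial W|\ge3$. Thus Theorem 2.1 applies if $W\ne X$ and $W$ is hyperbolic.

**Case I: $W$ is Seifert fibered.** Here $W\ne X$, since $M$ is not Seifert fibered. By the choice of $V$, the slope $\gamma$ is at distance at least 2 from the fiber. So the fibration extends over $V$, with the core of $V$ as an exceptional fiber. The base of $W(\gamma)$ is a disk with two cone points, or has one cone point and at least two boundary circles. The fiber slopes on the remaining boundary tori are unchanged. Hence $\mathbf T(M)=\mathbf T(X)$.

**Case II: $W$ is hyperbolic and $W(\gamma)$ has no essential torus.** Again $W\ne X$. By Theorem 2.1 and Thurston's hyperbolization theorem, $W(\gamma)$ is hyperbolic. Hence $\mathbf T(M)=\mathbf T(X)$.

**Case III: $W$ is hyperbolic and $W(\gamma)$ has an essential torus.** By Theorem 2.1(2), $|\partial W|\le2$. So Theorem 4.1 and Lemma 4.2 apply. In particular $\Delta(\mu,\gamma)=2$ and $V=V_a$.

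Theorem 3.2, applied to $h|_W$, gives a homeomorphism of tangles $W/h\to\mathcal C(A,B,C,*)$ taking $\gamma$ to $\frac12$ and $\mu$ to $\frac10$. Extend it over the rational tangle $V_a/h$. This identifies $W(\gamma)/h$ with an EM–knot or EM–tangle, $a$ with the standard arc, and the move along $a$ with the standard move. If $W=X$, we have (ii).

Otherwise consider the $h$–invariant family $\mathbf T(X)\cup T$. On $\partial W(\gamma)$, the fiber of $N_1$ is at distance at least 2 from $\mu_0$, by Lemma 4.2. If the piece on the other side is Seifert fibered, its fiber is at distance at most 1 from $\mu_0$. So no adjacent fibers agree, the family is $\mathbf T(M)$, and (iii) holds.

For the last assertion, suppose that $\tilde a$ lies in a Seifert piece $F$ of some representative of $\mathbf T(M)$. It suffices to show that Case I occurs, since the core of $V$ is then the required fiber.

Suppose instead that $W$ is hyperbolic. The tori $\partial F$ are incompressible in $M$, hence in $X_a$, so they can be isotoped in $X_a$ off $\mathbf T(X_a)$. None of them lies in $V$ or is parallel to $\partial V$. Any that lie in $W$ are boundary parallel there, and so can be pushed out of $W(\gamma)$. Since $F$ still contains $\tilde a$, we now have $W(\gamma)\subset F$. Then $\partial W(\gamma)$ is nonempty and incompressible, hence vertical in $F$ up to isotopy. This makes $W(\gamma)$ Seifert fibered, contrary to Theorem 2.1. ∎

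## 6 The main theorem

*Proof of Theorem 6.1.* If $\mathbf T(K)=\emptyset$, then (1) holds trivially, so assume otherwise. If every unknotting arc is of type (i) in Proposition 5.1, then (1)(a) holds, and the last assertion of the proposition gives (1)(b).

*Suppose that some unknotting arc is of type (ii).* Then $K$ is an EM–knot, $M=N_1\cup_TN_2$ and $\mathbf T(K)=S$. The standard arc crosses $S$ once. An unknotting arc missing $S$ would lie in $\mathrm{Seif}(K)$. By Proposition 5.1, the exterior of one of the four exceptional fibers would then embed in $S^3$. Lemmas 3.1 and 3.4(2) exclude this.

Let $S'$ be a connected incompressible 2–sided toric 2–suborbifold of $O(K)$. By the equivariant loop theorem, its preimage consists of one or two incompressible tori, each necessarily isotopic to $T$. If there were two, $h$ would exchange them, and hence exchange the two Seifert pieces, contrary to Lemma 3.3. So the preimage is an invariant representative of $\mathbf T(M)$, and by the same lemma its sides are not exchanged. Thus $S'$ represents $\mathbf T(K)$ and is isotopic to $S$. This proves (2).

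*Suppose that some unknotting arc is of type (iii),* with tangle $\mathcal P_0$. Both $\mathcal P_0$ and the complementary tangle $\mathcal P$ are essential, since $\partial\mathcal P_0\subset\mathbf T(K)$. The standard arc of $\mathcal P_0$ is the given arc, so it unknots $K$.

Let $b$ be any unknotting arc, positioned as in Proposition 5.1. It is not of type (ii), since $\mathbf T(M)$ has at least two components. It meets $\mathcal P_0$, since otherwise $N_1\cup N_2$ would embed in $X_b\subset S^3$, contrary to Lemma 3.4(2). So if $b$ is of type (i), it lies in $\mathcal P_0$.

If $b$ is of type (iii), it lies in an EM–tangle $\mathcal P_0'$ whose cover $N_1'\cup N_2'$ shares a JSJ piece with $N_1\cup N_2$. Counting boundary tori shows that $N_2'=N_2$ or $N_1'=N_1$. The first equality implies the second, because $N_2$ has only one neighbor.

If $N_2'\ne N_2$, it follows that $M=N_2\cup N_1\cup N_2'$. By (iii) for $\mathcal P_0$, the piece $N_2'$ then has an $S^3$ filling at distance at least 2 from the fiber of $N_1=N_1'$. This contradicts Lemma 3.4(1). Hence $\mathcal P_0'=\mathcal P_0$, so $b\subset\mathcal P_0$, and (3) holds. ∎
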